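\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\eh}{\mathrm{\acute eh}}
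\newcommand{\sn}{\mathrm{sn}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\uPic}{\mathbf{Pic}}
\newcommand{\bP}{\mathbf P}
\newcommand{\Bun}{\mathscr{B}un}
\newcommand{\wt}{\widetilde}
\newcommand{\hotimes}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\HTlog}{HTlog}

\title{Diamantine Picard functors and moduli of $v$-bundles on proper rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any proper rigid space over a perfectoid extension of $\Q_p$, and let $G$ be a linear algebraic group. We show that the stack of $v$-topological $G$-bundles on $X$, defined on perfectoid test objects, is the diamondification of a rigid analytic Artin stack. The same holds for analytic $G$-bundles.

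For $G=\G_m$, we deduce that the $v$-Picard functor is always represented by a smooth rigid group. We also extend Heuer's Diamantine Picard Comparison Theorem to singular and non-reduced spaces.
\end{abstract}
\maketitle

\section{Introduction}

Moduli problems in $p$-adic Hodge theory are usually defined on perfectoid spaces. One would like to know when they come from classical rigid geometry. For line bundles, this question was studied by Heuer \cite{He1}. Let $K$ be a perfectoid extension of $\Q_p$ and let $X$ be a smooth proper rigid space over $K$. Heuer shows that the \'etale Picard functor $\uPic^\dia_{X,\et}$ on perfectoid test objects is the diamondification of the rigid Picard functor $\uPic_X$. He relates it to the Picard functor for the $v$-topology by an exact sequence of \'etale sheaves
\begin{equation}\label{eq:Heuer}
0\to \uPic^\dia_{X,\et}\to \uPic^\dia_{X,v}\xrightarrow{\HTlog} H^0(X,\wt\Omega^1)\otimes_K\G_a\to 0,
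\end{equation}
where $\wt\Omega^1=\Omega^1\{-1\}$. It follows that $\uPic^\dia_{X,v}$ is representable if and only if $\uPic_X$ is. The closest related results are the following.

\begin{enumerate}
\item For smooth $X$, the sequence \eqref{eq:Heuer} has been extended to other commutative coefficients. Heuer \cite{He4} treats units of coherent algebras. Gerth \cite{Ger} treats locally $p$-divisible rigid groups, in all degrees and in smooth families.
\item For smooth $X$ and non-commutative $G$, Heuer \cite{He3} shows that \'etale $G$-bundles and $v$-topological $G$-bundles form small $v$-stacks.
\item Let $X$ be a smooth projective curve and $G$ reductive. Heuer--Xu \cite{HX} show that the $v$-stack of Higgs bundles comes from the algebraic stack, and that the stack of $v$-bundles is a twist of it. For $\GL_n$ they deduce that the coarse moduli sheaf of $v$-bundles is a rigid space over the regular locus of the Hitchin base. For proper schemes, Wang \cite{Wan} compares algebraic and analytic mapping stacks.
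\item Hartl--L\"utkebohmert \cite{HL} prove that $\uPic_X$ is representable when $X$ has a strictly semistable model. Warner \cite{War} has announced representability without such a model.
\end{enumerate}

In this article we remove three restrictions from Heuer's comparison with rigid geometry. The space $X$ need not be smooth, the bundles need not have rank one, and the representability statement becomes unconditional.

\subsection{The stack of $v$-bundles}
Let $X$ be any proper rigid space over $K$ and let $G$ be a linear algebraic group over $K$. Let $\Bun_{G,v}$ be the $v$-stack sending a perfectoid space $Y$ to the groupoid of $G$-torsors on $(X^\dia\times Y)_v$. Let $\Bun_{G,\an}$ be its analogue for analytic $G$-bundles (Definition~\ref{d:Bun}).

\begin{Theorem}\label{t:intro1}
There is a smooth groupoid $Z_1\rightrightarrows Z_0$ in rigid spaces over $K$ such that
\[\Bun_{G,v}\cong[Z_0^\dia/Z_1^\dia].\]
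Likewise, $G$-bundles on $X$ form an Artin stack on rigid test objects, and its diamondification is $\Bun_{G,\an}$.
\end{Theorem}

In particular, every $v$-vector bundle on $X\times Y$, with $Y$ affinoid perfectoid, is pulled back from $X\times Z$ for some affinoid rigid space $Z$. No localisation on $Y$ is needed. Another consequence is that $\Bun_{G,v}$ is an Artin $v$-stack. To our knowledge, these statements are new already for smooth projective $X$.

\subsection{The Picard functors of a proper rigid space}
In rank one we can replace stacks by rigid groups. Let $X^{\sn}$ be the seminormalisation of $X$.

\begin{Theorem}\label{t:intro2}
Let $X$ be any proper rigid space over $K$. Then $\uPic^\dia_{X,\et}=(\uPic_{X^{\sn}})^\dia$, and there is an exact sequence of \'etale sheaves
\[0\to \uPic^\dia_{X,\eh}\to \uPic^\dia_{X,v}\to H^0_{\eh}(X,\wt\Omega^1)\otimes_K\G_a\to 0.\]
All of these functors are represented by smooth rigid groups. If $X$ is Du Bois, for example smooth, then $\uPic^\dia_{X,\eh}=(\uPic_X)^\dia$.
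\end{Theorem}

Here $\eh$ refers to the topology of Guo \cite{Guo}, in which every rigid space is locally smooth. The proof of the exact sequence uses \eqref{eq:Heuer} and Guo's Hodge--Tate decomposition. The proofs of Theorem~\ref{t:intro1} and of the representability of $\uPic^\dia_{X,v}$ use neither. We do not assume that $\uPic_X$ is representable; this comes out of the same argument.

We do not treat families $X\to S$, rigid groups that are not linear algebraic, or the more general base $\Spa(K,K^+)$ allowed in \cite{He1}.

\subsection*{Notation}
Rigid spaces are adic spaces locally of finite type over $\Spa(K,\O_K)$. We write $\Perf_K$ for the category of perfectoid spaces over $K$ and $\B^n$ for the closed unit polydisc. The letter $C$, when used for a field, denotes a complete algebraically closed extension of $K$.

Banach spaces and Banach algebras are over $K$. Banach algebras are commutative and have a submultiplicative norm with $\|1\|\le1$. Their homomorphisms are continuous, and are called \emph{contractive} if they do not increase norms. For a Banach space $V$ and a Banach algebra $R$ we put $V_R=V\hotimes_KR$. We say that $V$ is of \emph{countable type} if it has a dense subspace of at most countable dimension.

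For a proper rigid space $X$, let $[X]$ be the associated Berkovich space. It is compact Hausdorff and has no boundary. Each of its points has an affinoid neighbourhood, and a basis of neighbourhoods that are rational in this affinoid. For affinoid opens $U',U\subseteq X$ we write $U'\Subset U$ if $[U']$ lies in the interior of $[U]$. In this case $\O(U)\to\O(U')$ is a limit of operators of finite rank; see \cite[\S2.5]{Ber} and \cite{Kie}.

\section{The moduli functors}

We fix a proper rigid space $\pi\colon X\to\Spa(K)$ and a linear algebraic group $G$ over $K$. In this section we define the functors, state the results precisely and outline the proof.

\subsection{Definition of the functors}
We first recall how to describe torsors by vector bundles. Embed $G$ into some $\GL_r$. By Chevalley's theorem, $G$ is the stabiliser of a line $Kw$ in a representation $\mathsf V$ of $\GL_r$. Let $G'=\GL_r\times\G_m$ act on $\mathsf V$, the second factor by scalars. The stabiliser of $w$ in $G'$ is isomorphic to $G$, and the orbit $\mathsf O=G'/G$ is open in its closure $\overline{\mathsf O}\subseteq\mathsf V$. Hence
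\begin{equation}\label{eq:Chevalley}
\text{a $G$-torsor is a $G'$-torsor $E$ with a section of $\mathsf V(E)$ that lands in $\mathsf O(E)$.}
\end{equation}

Vector bundles on $\Spa(S,S^+)$ are the same as finite projective $S$-modules in the following cases: for the $v$-topology if $S$ is perfectoid \cite[Lemma 17.1.8]{SW}, and for the \'etale topology if $S$ is affinoid or sousperfectoid \cite[Theorem 8.2.22]{KL1}. By \eqref{eq:Chevalley}, $G$-torsors on $\Spa(S,S^+)$ are in these cases the same as $G$-torsors on $\Spec(S)$.

\begin{Definition}\label{d:Bun}
For a Banach algebra $R$, let $\Bun_{G,\an}(R)$ be the groupoid of compatible systems of $G$-torsors on the schemes $\Spec(\O(U)_R)$, where $U$ runs through the affinoid opens of $X$. For an affinoid rigid or affinoid perfectoid space $Y$, put $\Bun_{G,\an}(Y)=\Bun_{G,\an}(\O(Y))$.
\end{Definition}

If $Y$ is rigid, or if $X$ is smooth, this is the groupoid of \'etale $G$-torsors on the adic space $X\times Y$. So for smooth $X$ we recover the stack $\Bun_{G,\et}$ of \cite{He3}.

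Let $\uPic_X$ and $\uPic^\dia_{X,\an}$ be the \'etale sheaves of isomorphism classes of $\Bun_{\G_m,\an}$, on all rigid spaces and on $\Perf_K$ respectively. As in \cite{He1}, we put $\uPic^\dia_{X,\tau}=R^1\pi^\dia_{\tau*}\G_m$ for $\tau\in\{\et,v\}$. These two functors depend only on the diamond $X^\dia=(X^{\sn})^\dia$.

By resolution of singularities \cite{Tem} and induction on the dimension, there is an \'eh-hypercover $f\colon X_\bullet\to X$ by smooth proper rigid spaces; compare \cite[\S2]{Guo}. We fix one. In particular, $X_0\to X$ and $X_1\to X_0\times_XX_0$ are surjective. On smooth spaces, \'eh-differentials are the usual ones \cite{Guo}. Therefore
\[\cA:=H^0_{\eh}(X,\wt\Omega^1)=\ker\big(H^0(X_0,\wt\Omega^1)\rightrightarrows H^0(X_1,\wt\Omega^1)\big).\]

\begin{Definition}
Let $\uPic^\dia_{X,\eh}\subseteq\uPic^\dia_{X,v}$ be the subsheaf of classes whose pullback to $X_0$ lies in $\uPic^\dia_{X_0,\et}$. We call $X$ \emph{Du Bois} if $\O_X\to Rf_*\O_{X_\bullet}$ is an isomorphism.
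\end{Definition}

\subsection{The comparison theorems}
The precise form of Theorem~\ref{t:intro1} is as follows.

\begin{Theorem}\label{t:Bun}
Let $\tau\in\{\an,v\}$. There is a groupoid $Z_1\rightrightarrows Z_0$ in rigid spaces with the following properties.
\begin{enumerate}
\item The space $Z_0$ is a disjoint union of Zariski closed subspaces of open polydiscs. Both maps $Z_1\to Z_0$ are smooth. The map $Z_1\to Z_0\times Z_0$ is, locally on the target, the analytification of an affine scheme of finite type.
\item For every affinoid perfectoid space $Y$ over $K$, the groupoid $Z_1(Y)\rightrightarrows Z_0(Y)$ is equivalent to $\Bun_{G,\tau}(Y)$, naturally in $Y$.
\item If $\tau=\an$, the same holds for every affinoid rigid space $Y$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{c:Artin}
$\Bun_{G,v}$ is an Artin $v$-stack in the sense of \cite[Definition IV.1.1]{FS}.
\end{Corollary}

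The precise form of Theorem~\ref{t:intro2} is as follows.

\begin{Theorem}\label{t:Pic}
Let $X$ be any proper rigid space over $K$.
\begin{enumerate}
\item The functors $\uPic_X$ and $\uPic^\dia_{X,v}$ are represented by smooth partially proper rigid groups. Their Lie algebras are $H^1(X,\O)$ and $H^1_v(X,\O)$.
\item We have $\uPic^\dia_{X,\an}=(\uPic_X)^\dia$ and $\uPic^\dia_{X,\et}=(\uPic_{X^{\sn}})^\dia$.
\item There is a natural exact sequence on $\Perf_{K,\et}$, represented by smooth rigid groups,
\[0\to \uPic^\dia_{X,\eh}\to \uPic^\dia_{X,v}\xrightarrow{\HTlog}\cA\otimes_K\G_a\to 0.\]
It splits over an open subgroup of $\cA\otimes_K\G_a$.
\item If $X$ is Du Bois, then $\uPic^\dia_{X,\eh}=(\uPic_X)^\dia$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The seminormalisation in part 2 is necessary. A cuspidal cubic has $H^1(X,\O)\ne0$, while its seminormalisation is $\mathbb P^1$.

One also cannot simply drop the assumption that $K$ is perfectoid. Let $X$ be an elliptic curve over $\Q_p$. If its $v$-Picard functor came from a rigid group over $\Q_p$, then by part 1 the space $H^1_v(X_{\mathbb C_p},\O)=\mathbb C_p\oplus\mathbb C_p(-1)$ would be spanned by Galois invariants. This contradicts Tate's theorem that $\mathbb C_p(-1)$ has no non-zero invariants.
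\end{Remark}

\subsection{Strategy of the proof}
The proof in \cite{He1} uses long exact sequences, which are not available in higher rank. We work with cocycles instead. For each $\tau$ we choose a cosimplicial Banach algebra $B^\bullet$ such that bundles on $X\times\Spa(R)$ are descent data over $B^\bullet_R$.

We can approximate such a descent datum by a cochain defined over a smooth affinoid algebra $A\to R$. The approximation satisfies the cocycle condition only up to a small error. In \S\ref{s:approx} we correct this error by adjoining finitely many parameters and imposing equations on them. This follows the method of Kuranishi \cite{Kur} and Douady \cite{Dou} in complex geometry. A different approach to rigid Artin stacks, through an Artin criterion, is developed by Mikami \cite{Mik} for the analytic Emerton--Gee stack.

Kuranishi's method needs a homotopy that contracts the \v Cech complex up to finite rank, and we need it over $A$. The difficulty is that a bounded operator over $R$ cannot in general be approximated by operators over such an $A$. The main step, carried out in \S\ref{s:Fredholm}, is to find the homotopy in a smaller class of operators for which this is possible. We combine Kiehl's compactness argument \cite{Kie} with the toric towers of Faltings and Scholze \cite{Sch1}. These two tools are also behind the finiteness theorems of \cite{Sch1} and \cite{KL3}.

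In \S\ref{s:proof} we assemble the atlas. In rank one we cut it down to an \'etale atlas and apply a quotient theorem of Conrad--Temkin.

\section{A Fredholm property of \v Cech complexes}\label{s:Fredholm}

\subsection{Analytic operators}
Let $R$ be a Banach algebra. For Banach spaces $V,V'$, let $\cL(V,V')$ be the space of bounded linear maps. Let $\mathcal K(V,V')$ be the closure of the maps of finite rank. By Lemma~\ref{l:Banach}, we may regard
\[\mathcal K(V,V')_R\subseteq\cL(V,V')_R\]
as closed subspaces of the space of bounded $R$-linear maps $V_R\to V'_R$. We call their elements \emph{compact} and \emph{analytic}, respectively.

\begin{Definition}
An \emph{$R$-space} is a module $M=qV_R$, where $V$ is of countable type and $q$ is an analytic idempotent. A map $T\colon qV_R\to q'V'_R$ is analytic (or compact) if $Tq$ is. We put $\|T\|=\|Tq\|$.
\end{Definition}

The $R$-spaces and analytic maps form an additive category, in which the compact maps are a closed two-sided ideal. Every compact map is a limit of composites $M\xrightarrow{\lambda}R^s\xrightarrow{\iota}M'$ of analytic maps. If $\epsilon$ is an analytic endomorphism with $\|\epsilon\|<1$, then $1-\epsilon$ has an analytic inverse. These notions are compatible with base change along $R\to R'$. Norms do not increase under contractive base change.

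Let $B$ be a Banach algebra of countable type. Multiplication by an element of $B_R$ is analytic. Hence a finite projective $B_R$-module $P$ is an $R$-space, uniquely up to analytic isomorphism, and all $B_R$-linear maps are analytic. For a homomorphism $B\to B'$ of such algebras, the map $P\to P\otimes_{B_R}B'_R$ is analytic. It is compact if $B\to B'$ is.

\subsection{Two cosimplicial algebras}
For each $\tau\in\{\an,v\}$ we now define a cover $W_0\to X$ and a site $\cS$. In both cases, coverings in $\cS$ are finite jointly surjective families.

For $\tau=\an$, choose finitely many affinoid opens of $X$ whose interiors cover $[X]$. Let $W_0$ be their disjoint union. Let $\cS$ consist of the affinoid opens that are contained in one of them.

For $\tau=v$, we use \emph{toric charts}. By this we mean affinoids $U$ with a map to a torus $\Spa K\langle T_1^{\pm1},\dots,T_l^{\pm1}\rangle$ that is a composite of rational embeddings and finite \'etale maps. Let $U_m\to U$ be obtained by adjoining $p^m$-th roots of the $T_i$. By \cite[Lemma 4.5]{Sch1}, the limit $\wt U=\varprojlim U_m$ is affinoid perfectoid and
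\begin{equation}\label{eq:tower}
\O(\wt U)=\widehat{\bigoplus}_{a\in I}\,\O(U)\,T^a,\qquad I=\big(\Z[\tfrac1p]\cap[0,1)\big)^l.
\end{equation}
By \cite[Lemma 5.3]{Sch1}, there are finitely many toric charts in $X_0\sqcup X_1$ whose interiors cover $[X_0\sqcup X_1]$. Passing to rational subsets, we may assume that each of them maps into an affinoid open of $X$. Let $W_0$ be the disjoint union of their towers $\wt U$. Let $\cS$ be the category of affinoid perfectoid spaces $W$ over $X$ such that $\O(W)$ is of countable type and $W\to X$ factors through $W_0$.

In both cases $\cS$ has fibre products, and also products over $X$. To check the latter for $\tau=v$, we may assume that $W$ and $W'$ map into affinoid opens of $X$. As $X$ is separated, $W\times_XW'$ is then Zariski closed in $W\times W'$. So it is affinoid perfectoid, and $\O(W\times W')$ has dense image in its ring of functions \cite[Lemma II.2.2]{Sch2}.

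Let $W_\bullet$ be the \v Cech nerve of $W_0\to X$ and put $B^\bullet=\O(W_\bullet)$. Each $B^n$ is of countable type. We choose the norms on $B^2,B^1,B^0$, in this order, so that the coface maps between them are contractive.

\begin{Definition}
For a Banach algebra $R$, let $\cM_G(R)$ be the groupoid of descent data of $G$-torsors over $B^\bullet_R$. Similarly, a \emph{vector bundle over $B_R^\bullet$} is a pair $E=(P,g)$, where $P$ is a finite projective $B^0_R$-module and $g\colon P_1\to P_0$ is an isomorphism over $B^1_R$ with $g_{01}g_{12}=g_{02}$. Here subscripts denote pullback along projections.
\end{Definition}

Let $\tau=v$ and let $Y$ be affinoid perfectoid. Then $W_\bullet\times Y$ is the \v Cech nerve of a $v$-cover of $X^\dia\times Y$, and all its terms are affinoid perfectoid. Hence
\begin{equation}\label{eq:descent}
\cM_G(\O(Y))=\Bun_{G,v}(Y).
\end{equation}

\subsection{The Fredholm property}
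A vector bundle $E$ over $B^\bullet_R$ defines a finite projective $\O(W)_R$-module $E(W)$ for every $W\in\cS$, compatibly with pullback. Its \v Cech complex $C^\bullet(E)=E(W_\bullet)$ is a complex of $R$-spaces.

\begin{Proposition}\label{p:Fredholm}
Let $R$ be any Banach algebra and let $E$ be a vector bundle over $B^\bullet_R$. There are analytic maps $h^n\colon C^n(E)\to C^{n-1}(E)$ for $n=1,2$ such that the operators
\[1-h^1d\ \text{ on }C^0(E)\qquad\text{and}\qquad 1-dh^1-h^2d\ \text{ on }C^1(E)\]
are compact.
\end{Proposition}

We will deduce this from a vanishing statement in sheaf cohomology. Let $\Phi$ be an additive functor from $R$-spaces to $\Q$-vector spaces that sends compact maps to zero. Put $\cF(W)=\Phi(E(W))$ for $W\in\cS$.

\begin{Lemma}\label{l:acyclic}
$\cF$ is a sheaf on $\cS$, and $H^n(W,\cF)=0$ for all $W\in\cS$ and $n>0$.
\end{Lemma}
\begin{proof}
Consider a covering of $W$. Its augmented \v Cech complex for $\O$ is exact, by Tate's theorem or by \cite[Theorem 8.7, Proposition 8.8]{Sch3}. By Lemma~\ref{l:Banach} it has a continuous $K$-linear contracting homotopy. The module $E(W)$ is a direct summand of some $\O(W)_R^N$. So the augmented \v Cech complex for $E$ has an analytic contracting homotopy, and it stays exact after applying $\Phi$. The lemma follows from Cartan's criterion.
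\end{proof}

A rigid space $X'$ over $X$ defines a sheaf $\Hom_X(-,X')$ on $\cS$. We write $H^n(X',\cF)$ for the cohomology of this object. This construction preserves fibre products and sends open covers to epimorphic families. Lemma~\ref{l:acyclic} gives
\begin{equation}\label{eq:Cech}
H^n(X,\cF)=H^n\big(\Phi(C^\bullet(E))\big).
\end{equation}

\begin{Lemma}\label{l:local}
Let $\tau=v$, and let $U'\Subset U$ be rational subsets of one of the chosen toric charts. Then $H^n(U,\cF)\to H^n(U',\cF)$ is zero for $n=0,1$.
\end{Lemma}
\begin{proof}
The map $U'_m\to U'$ is finite \'etale and surjective, and $\cF$ is a sheaf of $\Q$-vector spaces. Taking traces, we see that $H^n(U',\cF)\to H^n(U'_m,\cF)$ is injective. It therefore suffices to show that $H^n(U_m,\cF)\to H^n(U'_m,\cF)$ is zero for some $m$.

\smallskip
\emph{Step 1: The \v Cech complex of the tower.}
Write $S=\O(U)$, $S_m=\O(U_m)$ and $\wt S=\O(\wt U)$. We give $S$ the spectral norm. We give $S_m\subseteq\wt S$ the maximum norm defined by \eqref{eq:tower}.

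Regard $\Gamma=\Z_p(1)^l$ as an affinoid perfectoid group over $K$, and give $\O(\Gamma^n)$ the spectral norm. Then $\wt U\to U_m$ is a torsor under $p^m\Gamma$. The group $\Gamma$ acts on each $T^a$ by a character. So the \v Cech complex of $\O$ for $\wt U\to U$ is $S\hotimes D^\bullet$, where
\[D^\bullet=\widehat{\bigoplus}_{a\in I}\,T^a\,\O(\Gamma^\bullet).\]
Now write $\wt S=\widehat\bigoplus_{a\in I}S_mT^{a/p^m}$ and use the isomorphism $p^m\colon\Gamma\to p^m\Gamma$. This identifies the \v Cech complex for $\wt U\to U_m$ isometrically with $S_m\hotimes D^\bullet$. The point is that $D^\bullet$ does not depend on $m$.

Let $K'$ be the completion of $K(\mu_{p^\infty})$. Then $D^\bullet\hotimes K'$ computes the continuous cohomology of $\Z_p^l$ with values in $\widehat\bigoplus_aK'T^a$. This cohomology is finite-dimensional over $K'$, because the integral cohomology of the summands with $a\ne0$ is killed by $\zeta_p-1$ \cite[proof of Lemma 5.5]{Sch1}. In particular, the differentials of $D^\bullet\hotimes K'$ have closed image. The same then holds for its direct summand $D^\bullet$.

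By Lemma~\ref{l:Banach}, $D^\bullet$ is the direct sum of its cohomology and a contractible complex. Its cohomology is finite-dimensional, since this is true after extending scalars. So there is a continuous homotopy $h_D$ such that $q_D=1-dh_D-h_Dd$ has finite rank in each degree.

\smallskip
\emph{Step 2: Adding the bundle.}
By Lemma~\ref{l:idempotent}, we can write $E(\wt U)\cong e\wt S_R^N$ for an idempotent matrix $e$ over some $(S_{m_0})_R$. For $m\ge m_0$, the descent datum along $\wt U\to U_m$ is a matrix
\[g_m\in M_N(\wt S_R)\hotimes\O(p^m\Gamma).\]
It is the restriction of $g_{m_0}$, and its value at the identity of $\Gamma$ is $e$. Hence $\|g_m-e\|\to0$.

The \v Cech complex of $E$ for $\wt U\to U_m$ is
\[C^\bullet=e(S_m\hotimes D^\bullet)_R^N,\qquad d=d_D+(g_m-e)\partial^0,\]
where $\partial^0$ is the zeroth coface map. Put $h=e\otimes h_D$ and $\phi=1-dh-hd$. Then
\[\phi=e\otimes q_D-\epsilon,\qquad \epsilon=(d-d_D)h+h(d-d_D).\]
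The norm of $h$ in each degree is bounded independently of $m$. So for large $m$ we have $\|\epsilon\|\le\frac12$ in degrees $0$ and $1$. The same formulas define $C'^\bullet$ and $\epsilon'$ for $U'$, and $\epsilon'$ satisfies the same estimate.

\smallskip
\emph{Step 3: Restriction.}
Let $\rho\colon C^\bullet\to C'^\bullet$ be the restriction map, and write $\equiv$ for congruence modulo compact maps. The map $\rho\circ(e\otimes q_D)$ is compact, because $S_m\to S'_m$ is compact and $q_D$ has finite rank. Hence $\rho\phi\equiv-\epsilon'\rho$. By induction, $\rho\phi^k\equiv(-\epsilon')^k\rho$ for all $k$.

In degrees $0$ and $1$, put $\psi=(1+\epsilon')^{-1}\rho$. Modulo compact maps, $\psi$ is the limit of the chain maps $\sum_{k\le n}\rho\phi^k$. Thus $d\psi\equiv\psi d$ on $C^0$. It follows that in degrees $0$ and $1$,
\[\rho\equiv\psi(1-\phi)=\psi(dh+hd)\equiv d(\psi h)+(\psi h)d.\]
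So $\Phi(\rho)$ is zero on $H^0$ and $H^1$. By Lemma~\ref{l:acyclic}, the complexes $\Phi(C^\bullet)$ and $\Phi(C'^\bullet)$ compute the cohomology of $\cF$ on $U_m$ and $U'_m$.
\end{proof}

\begin{Lemma}\label{l:global}
For both values of $\tau$, we have $H^0(X,\cF)=H^1(X,\cF)=0$.
\end{Lemma}
\begin{proof}
Let $X'=X$ if $\tau=\an$, and let $X'=X_0\sqcup X_1$ if $\tau=v$. Let $\mu$ be the natural morphism from the topos of sheaves on $\cS$ over $X'$ to the topos of the topological space $[X']$.

Every point of $[X']$ has arbitrarily small neighbourhoods $U'\Subset U$ such that $H^n(U,\cF)\to H^n(U',\cF)$ is zero for $n=0,1$. For $\tau=v$ this is Lemma~\ref{l:local}. For $\tau=\an$ it follows from Lemma~\ref{l:acyclic} and the compactness of $E(U)\to E(U')$. So all stalks of $\mu_*\cF$ and $R^1\mu_*\cF$ vanish. By the Leray sequence, $H^n(X',\cF)=0$ for $n=0,1$. This settles the case $\tau=\an$.

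For $\tau=v$, the map $X_0\to X$ is an epimorphism of sheaves on $\cS$, since $W_0\to X$ factors through it. The map $X_1\to X_0\times_XX_0$ is also an epimorphism. Indeed, given $W\to X_0\times_XX_0$, form its fibre products with the chosen towers over $X_1$. They jointly surject onto $W$, and they have finite open covers by objects of $\cS$.

Consequently, $H^0(X,\cF)\subseteq H^0(X_0,\cF)=0$. Moreover, the kernel of $H^1(X,\cF)\to H^1(X_0,\cF)=0$ is a subquotient of $H^0(X_0\times_XX_0,\cF)\subseteq H^0(X_1,\cF)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:Fredholm}]
Write $C^n=C^n(E)$, and write $\overline{\Hom}$ for analytic maps modulo compact maps. Given an $R$-space $M$, we take $\Phi=\Hom_\Q(\overline{\Hom}(-,M),\Q)$. By \eqref{eq:Cech} and Lemma~\ref{l:global}, the sequence
\[\overline{\Hom}(C^2,M)\to\overline{\Hom}(C^1,M)\to\overline{\Hom}(C^0,M)\to0\]
is exact. For $M=C^0$ we obtain $h^1$ with $h^1d\equiv1$. Then $(1-dh^1)d\equiv0$. So for $M=C^1$ we obtain $h^2$ with $1-dh^1\equiv h^2d$.
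\end{proof}

\section{A rigid approximation theorem}\label{s:approx}

In this section $B^\bullet$ is either of the two cosimplicial algebras. We use the following terminology. If $V$ is of countable type, then Lemma~\ref{l:Banach} identifies $V_A$ with a space of null sequences in $A$. We call the terms of such a sequence the \emph{coordinates} of the element. An element of $V_A$ maps to zero in $V_R$ if and only if all its coordinates map to zero in $R$.

\subsection{Global sections}

\begin{Lemma}\label{l:sections}
Let $A$ be an affinoid algebra and let $E=(P,g)$ be a vector bundle over $B^\bullet_A$. Let $R$ run through Banach $A$-algebras.
\begin{enumerate}
\item There is a finite $A$-module $Q$ such that $H^0(C^\bullet(E_R))=\Hom_A(Q,R)$, naturally in $R$.
\item The sections that land in a given closed subscheme of the total space of $P$ are represented by a closed subscheme of $\Spec\Sym Q$.
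\item For $E_1,E_2\in\cM_G(A)$, the functor $R\mapsto\Isom(E_{1,R},E_{2,R})$ is represented by an affine $A$-scheme of finite type.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Proposition~\ref{p:Fredholm}, we have $h^1d=1-\iota\lambda-\epsilon$, where $\iota\lambda$ factors through some $A^s$ and $\|\epsilon\|<1$. Multiplying by $(1-\epsilon)^{-1}$, we may assume that $\epsilon=0$. Then $\iota$ identifies
\[\{\xi\in R^s\mid d\iota\xi=0,\ \lambda\iota\xi=\xi\}\]
with the kernel of $d$ on $C^0(E_R)$. In coordinates, these conditions are linear equations with coefficients in $A$. We let $Q$ be the quotient of $A^s$ by these equations.

For part 2, each equation of the closed subscheme, evaluated at $\iota\xi$, is a polynomial in $B^0_A[\xi]$. Its coordinates are polynomials in $A[\xi]$.

For part 3 we use \eqref{eq:Chevalley}. An isomorphism together with its inverse is a section of a sum of $\mathcal Hom$-bundles, subject to closed conditions. So part 2 applies.
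\end{proof}

\subsection{Approximation of Banach algebras}
Let $A$ be an affinoid algebra. We call a homomorphism $A\to R$ \emph{inner} if there is a surjection $K\langle T_1,\dots,T_n\rangle\to A$ such that the $T_i$ become topologically nilpotent in $R$. The next lemma is a version with norms of the approximation by smooth affinoids in \cite[\S3]{He1}.

\begin{Lemma}\label{l:system}
Let $A_0$ be an affinoid algebra and let $A_0\to R$ be inner. There is a filtered system of smooth affinoid $A_0$-algebras $A_i$, with compatible inner maps $A_i\to R$ and with norms making all maps contractive, such that for every Banach space $V$:
\begin{enumerate}
\item the images of the $V_{A_i}$ have dense union in $V_R$;
\item for $x\in V_{A_i}$ we have $\lim_j\|x\|_{V_{A_j}}=\|x\|_{V_R}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose a norm on $A_0$ that makes $A_0\to R$ contractive. Let $\Pi$ be the polynomial ring over $A_0$ with one variable for each element of $R$, and let $\varphi\colon\Pi\to R$ be the tautological surjection.

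An index $i$ is a finite set of pairs $(u,c)\in\Pi\times K^\times$ with $\|\varphi(u)\|<|c|$. We require that each variable occurring in $i$ is itself the first entry of a pair in $i$. In the affine space over $A_0$ in these variables, the inequalities $|u|\le|c|$ define a Weierstrass domain. Let $A_i$ be its ring of functions. It is a quotient of the Tate algebra over $A_0$ in the elements $u/c$, and we give it the quotient norm. Then $A_i\to R$ is inner, and all maps are contractive.

Part 1 is clear. For part 2, we may assume by density that $x\in V\otimes\Pi$. Given $t<1$, write $x=\sum v_k\otimes u_k$ with the $v_k$ as in Lemma~\ref{l:Banach}.2. Since $|K^\times|$ is dense in $\mathbb R_{>0}$, we have $\lim_j\|u_k\|_{A_j}=\|\varphi(u_k)\|$. Hence $\lim_j\|x\|_{V_{A_j}}\le t^{-1}\|x\|_{V_R}$.
\end{proof}

\subsection{Construction of charts}

\begin{Definition}
A \emph{chart} is an affinoid algebra $A$ together with an object $E\in\cM_G(A)$ that has the following lifting property. Let $\Lambda'\to\Lambda$ be a surjection of finite-dimensional local $K$-algebras with square-zero kernel. Suppose given $z\colon A\to\Lambda$, an object $E'\in\cM_G(\Lambda')$ and an isomorphism $z^*E\cong E'_\Lambda$. Then $z$ lifts to some $z'\colon A\to\Lambda'$ such that the isomorphism lifts to $z'^*E\cong E'$.
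\end{Definition}

\begin{Theorem}\label{t:chart}
Let $R$ be any Banach algebra. Every object of $\cM_G(R)$ is the pullback of a chart along an inner homomorphism.
\end{Theorem}
\begin{proof}
In Steps 1--4 we treat $G=\GL_r$. Let $E=(P,g)$ be the given bundle.

\smallskip
\emph{Step 1: Approximating the data.}
Apply Lemma~\ref{l:system} with $A_0=K$. By Lemma~\ref{l:idempotent}, we may assume that $P$ is the image of an idempotent $N\times N$-matrix $e$ of rank $r$ defined over some $B^0_{A_i}$. Put
\[\cE^n=\Hom(P_n,P_0)=e_0M_N(B^n_{A_i})e_n,\]
and denote base changes by a subscript. For $x,y\in\cE^1$ let $x\cup y=x_{01}y_{12}$, so that $\|x\cup y\|\le\|x\|\|y\|$. For any $\gamma\in\cE^1$, over any base, define
\[F_\gamma=\gamma\cup\gamma-\gamma_{02},\qquad d_\gamma a=\gamma a_1-a_0\gamma,\qquad d_\gamma x=\gamma\cup x+x\cup\gamma-x_{02},\]
where $a\in\cE^0$ and $x\in\cE^1$. The cocycle condition is $F_\gamma=0$, and we have
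\[F_{\gamma+x}=F_\gamma+d_\gamma x+x\cup x.\]

Multiplication by $g_{0n}$ identifies $C^\bullet(\mathcal End\,E)$ with $(\cE^\bullet_R,d_g)$ in degrees $\le2$. So Proposition~\ref{p:Fredholm} gives analytic maps $h^1,h^2$ and $\cE^n_R\xrightarrow{\lambda^n}R^{s_n}\xrightarrow{\iota^n}\cE^n_R$ for $n=0,1$ such that the operators
\begin{equation}\label{eq:eps}
\epsilon^0=1-h^1d-\iota^0\lambda^0,\qquad \epsilon^1=1-dh^1-h^2d-\iota^1\lambda^1
\end{equation}
have norm $<\frac12$ for $d=d_g$. Let $M\ge2$ be strictly larger than the norms of $e$, $g^{\pm1}$, $d_g$, $h^n$, $\iota^n$ and $\lambda^n$. Choose $c\in K^\times$ and $\delta>0$ with
\[|c|\le M^{-6},\qquad \delta<M^{-3}|c|.\]

By Lemma~\ref{l:system}.1, we can approximate $g,g^{-1},h^n,\iota^n,\lambda^n$ arbitrarily well by data defined over some $A_j$. This is where we use that the operators are analytic. By Lemma~\ref{l:system}.2, strict norm inequalities for the approximations that hold over $R$ also hold over $A_j$ after enlarging $j$.

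We obtain $A=A_j$, an element $\gamma\in\cE^1_A$, and new maps $h^n,\iota^n,\lambda^n$ defined over $A$, with the following properties. From now on we write $d=d_\gamma$ and $F=F_\gamma$.
\begin{itemize}
\item Over $A$, the operators \eqref{eq:eps} have norm $\le\frac12$.
\item Over $A$, the element $\gamma$ is invertible, and $e,\gamma^{\pm1},d,h^n,\iota^n,\lambda^n$ have norm $\le M$. Here the approximate inverse is corrected by a geometric series.
\item We have $\|F\|\le\delta$ over $A$, and $\|g-\gamma\|\le\delta$ over $R$.
\end{itemize}

\smallskip
\emph{Step 2: The chart.}
Over a Banach $A$-algebra, consider the following equations in $x\in\cE^1$ and in vectors $\eta,\xi$ of lengths $s_0,s_1$:
\begin{equation}\label{eq:K}
F+dx+x\cup x=0,\qquad h^1x=\iota^0\eta,\qquad\lambda^1x=\xi.
\end{equation}
The first equation says that $\gamma+x$ is a cocycle. By the definition of $\epsilon^1$, the three equations imply
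\begin{equation}\label{eq:fix}
x=d\iota^0\eta+\iota^1\xi-h^2(F+x\cup x)+\epsilon^1x.
\end{equation}

Let $A'=A\langle\eta/c,\xi/c\rangle$ with the Gauss norm. The right side of \eqref{eq:fix} maps the ball $\|x\|\le M^{-4}$ in $\cE^1_{A'}$ to itself, with Lipschitz constant $\le\frac12$. So \eqref{eq:fix} has a unique solution $\mathbf x$ in this ball. Uniqueness persists after any contractive base change.

The element $\gamma+\mathbf x$ is invertible, since $\|\gamma^{-1}\mathbf x\|<1$. Let $\overline A$ be the quotient of $A'$ by the coordinates of the three equations \eqref{eq:K} for $x=\mathbf x$. Then $\overline A$ is affinoid, and $\mathbf E=(e,\gamma+\mathbf x)$ is a vector bundle over $B^\bullet_{\overline A}$.

We will also need the following operators on $\cE^0_{A'}$ and $\cE^1_{A'}$:
\[\Theta^0a=a-\epsilon^0a+h^1(\mathbf xa_1-a_0\mathbf x),\qquad \Theta^1y=y-\epsilon^1y+h^2(\mathbf x\cup y+y\cup\mathbf x).\]
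They differ from the identity by analytic operators of norm at most $\max(\frac12,M^3\|\mathbf x\|)=\frac12$. So they are invertible, and remain so after every base change.

\smallskip
\emph{Step 3: $E$ is a pullback of $\mathbf E$.}
We work over $R$. Put $y=g-\gamma$. For $a\in\cE^0_R$ with $\|a\|\le M\delta$, let
\[y(a)=(1+a_0)^{-1}g\,(1+a_1)-\gamma=y+da+\beta(a),\]
where
\[\beta(a)=(ya_1-a_0y)+\big((1+a_0)^{-1}-1\big)(ga_1-a_0g).\]
On this ball, $\beta$ has Lipschitz constant $\le M^2\delta$, and $\beta(0)=0$. By \eqref{eq:eps}, the equation $h^1y(a)=-\iota^0\lambda^0a$ is equivalent to
\[a=\epsilon^0a-h^1y-h^1\beta(a).\]
The right side is a contraction of the ball $\|a\|\le M\delta$. Let $a$ be its fixed point, and put
\[x=y(a),\qquad\eta=-\lambda^0a,\qquad\xi=\lambda^1x.\]

Then \eqref{eq:K} holds and $(P,\gamma+x)\cong E$. Moreover $\|x\|\le M^2\delta$, and $\|\eta\|,\|\xi\|\le M^3\delta<|c|$. So $\eta$ and $\xi$ define a contractive inner homomorphism $A'\to R$. By uniqueness in \eqref{eq:fix}, it sends $\mathbf x$ to $x$. It therefore factors through $\overline A$ and pulls $\mathbf E$ back to $E$.

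\smallskip
\emph{Step 4: The lifting property.}
Let $\Lambda'\to\Lambda$ have square-zero kernel $J$. Suppose given $z\colon\overline A\to\Lambda$ and a lift $E'$ of $z^*\mathbf E$ to $\Lambda'$. Since $A$ is smooth, $z|_A$ lifts to $\Lambda'$. Isomorphisms of projective modules lift as well. So we may assume that $E'=(e,\gamma+x')$, where $x'$ lifts $z(\mathbf x)$. Choose a lift $\eta'$ of $z(\eta)$. Then the error $w=h^1x'-\iota^0\eta'$ lies in $J\cE^0_{\Lambda'}$.

Given $a\in J\cE^0_{\Lambda'}$, conjugate $\gamma+x'$ by $1+a$ as in Step 3, and replace $\eta'$ by $\eta'-\lambda^0a$. This changes nothing modulo $J$. As $J^2=0$, it replaces $w$ by $w+\Theta^0a$. Here $\Theta^0$ acts on $J\cE^0_{\Lambda'}=\cE^0_\Lambda\otimes_\Lambda J$ via $z$. Since $\Theta^0$ is invertible, we can arrange that $w=0$.

Put $\xi'=\lambda^1x'$. Then $(x',\eta',\xi')$ satisfies \eqref{eq:K}. Power-boundedness is insensitive to nilpotents, so $\eta'$ and $\xi'$ define a homomorphism $z'\colon A'\to\Lambda'$. Both $x'$ and $z'(\mathbf x)$ solve \eqref{eq:fix}, and they agree modulo $J$. Their difference is therefore killed by $\Theta^1$, so it is zero. Thus $z'$ factors through $\overline A$ and $z'^*\mathbf E=E'$. This proves the theorem for $\GL_r$.

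\smallskip
\emph{Step 5: General $G$.}
Write the given object as a pair $(E,s)$ as in \eqref{eq:Chevalley}. Taking a product of two charts, we find that $E$ comes from a chart $(A,\mathbf E)$ for $G'$ along an inner map.

By Lemma~\ref{l:sections}, the sections of $\overline{\mathsf O}(\mathbf E)$ are represented by a closed subscheme of an affine space over $A$. The section $s$ is an $R$-point of this scheme. Intersecting with a sufficiently large polydisc, we obtain an affinoid $A$-algebra $A_0$ with an inner map to $R$.

Let $\mathfrak a\subseteq B^0_{A_0}$ be the ideal of the locus where the universal section meets the boundary of $\mathsf O(\mathbf E)$. It generates the unit ideal of $B^0_R$, say $\sum b_ku_k=1$ with $u_k\in\mathfrak a$. By Lemma~\ref{l:system}, there are a smooth affinoid $A_0$-algebra $A_i$, with an inner map to $R$, and elements $b'_k\in B^0_{A_i}$ with $\|\sum b'_ku_k-1\|<1$. Over $A_i$ the universal section therefore lands in $\mathsf O(\mathbf E)$. This gives an object of $\cM_G(A_i)$ that pulls back to $(E,s)$.

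To see that it is a chart, let $(E',s')$ be a lift over $\Lambda'$. We first lift the homomorphism on $A$, using that $(A,\mathbf E)$ is a chart. The section $s'$ extends this lift to $A_0$. Smoothness extends it to $A_i$.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\subsection{The atlas}

\begin{proof}[Proof of Theorem~\ref{t:Bun}]
Consider all charts $(A,E)$ together with a surjection $K\langle T_1,\dots,T_n\rangle\to A$. Up to isomorphism they form a set. Let $Z_0$ be the disjoint union, over this set, of the intersections of $\Spa(A)$ with the open unit polydisc. Let $Z_1\to Z_0\times Z_0$ be given by the analytified schemes of isomorphisms from Lemma~\ref{l:sections}.3.

By the definition of a chart, both maps $Z_1\to Z_0$ have the lifting property for finite-dimensional local $K$-algebras. So they are formally smooth on completed local rings at all classical points, and hence smooth.

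Let $Y$ be affinoid rigid or affinoid perfectoid. By construction, the functor from $Z_1(Y)\rightrightarrows Z_0(Y)$ to $\cM_G(\O(Y))$ is fully faithful. An inner homomorphism from a chart to $\O(Y)$ defines a morphism $Y\to Z_0$. So the functor is essentially surjective by Theorem~\ref{t:chart}. For $\tau=v$ we conclude by \eqref{eq:descent}.

For $\tau=\an$, it remains to see that the restriction functor $\Bun_{G,\an}(R)\to\cM_G(R)$ is an equivalence. It is fully faithful because $U\mapsto\O(U)_R$ satisfies the sheaf condition. It is essentially surjective for affinoid $R$, by gluing on the rigid space $X\times\Spa(R)$. By Theorem~\ref{t:chart} it is then essentially surjective for every $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Artin}]
Every map from an affinoid perfectoid space to $\Bun_{G,v}$ lifts to $Z_0^\dia$. So the base changes of $Z_0^\dia\to\Bun_{G,v}$ to such spaces are base changes of $Z_1\to Z_0$. The latter map is separated and smooth, hence cohomologically smooth \cite[Proposition 24.4]{Sch3}. In the same way, the base changes of the diagonal are base changes of $Z_1\to Z_0\times Z_0$. So they are locally spatial diamonds.
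\end{proof}

\subsection{Representability of the Picard functors}
From now on $G=\G_m$. We write $H^n=H^n(B^\bullet)$. This is $H^n(X,\O)$ for $\tau=\an$ and $H^n_v(X,\O)$ for $\tau=v$. By Lemma~\ref{l:sections}, the $K$-algebra $H^0$ is finite-dimensional. We begin with a version of the seesaw theorem, modelled on \cite[\S10]{Mum}.

\begin{Lemma}\label{l:seesaw}
Let $A$ be affinoid and let $L\in\cM_{\G_m}(A)$. There is a Zariski closed subspace $\Sigma\subseteq\Spa(A)$ such that $\Isom(\O,L)^{\an}\to\Spa(A)$ factors through $\Sigma$ and has sections locally on $\Sigma$.
\end{Lemma}
\begin{proof}
Let $Q$ and $Q'$ be the modules that Lemma~\ref{l:sections} attaches to $L$ and $L^{-1}$. Let $\Sigma_1\subseteq\Spec(A)$ be the locally closed subscheme, defined by Fitting ideals, over which both are locally free of rank $\dim H^0$.

Suppose that $L$ becomes trivial over an affinoid $A$-algebra $R$. Then $\Hom_A(Q,R')=H^0\otimes R'$ for all affinoid $R$-algebras $R'$. Taking for $R'$ the trivial square-zero extensions of $R$, we see that $Q\otimes_AR$ is free of rank $\dim H^0$. The same holds for $Q'$. So $\Spec(R)$ maps to $\Sigma_1$.

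Over $\Sigma_1$, the scheme $\Spec\Sym(Q\oplus Q')$ is a vector bundle. It parametrises pairs $(s,s')$ of sections of $L$ and $L^{-1}$, and the product $ss'\in H^0\otimes\O$ is a bilinear form on it. Consider the open subscheme where this product is a unit, and let $\Sigma\subseteq\Sigma_1$ be its open image. Since all residue fields are infinite, there are sections locally on $\Sigma$. Each such section trivialises $L$. So the locally closed subscheme $\Sigma$ has the two required properties.

It remains to show that $\Sigma$ is closed. Let $\overline\Sigma$ be its reduced closure. Apply the construction above to $L\boxtimes L^{-1}$ on the affinoid $\overline\Sigma\times\overline\Sigma$. The resulting locally closed set $\Sigma'$ contains the dense set $\Sigma\times\Sigma$, so it is Zariski open. It also contains the diagonal. For a closed point $t\in\overline\Sigma$, the open set $\Sigma'\cap(\{t\}\times\overline\Sigma)$ is therefore non-empty, and so it meets $\{t\}\times\Sigma$. Thus $L_t$ becomes trivial over a finite extension, which means that $t\in\Sigma$. As $A$ is Jacobson, $\Sigma$ is closed.
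\end{proof}

We will use the following theorem of Conrad--Temkin \cite[Theorem 1.2.2]{CT}. Let $\cR_U\rightrightarrows U$ be an \'etale equivalence relation on a strictly analytic Berkovich space, such that $\cR_U\to U\times U$ is a closed immersion. Then there are a separated strictly analytic space $\bP$ and an \'etale surjection $U\to\bP$ with $U\times_{\bP}U=\cR_U$.

\begin{Proposition}\label{p:rep}
There is a smooth partially proper rigid group $\bP_\tau$, with Lie algebra $H^1$, that represents the \'etale sheaf of isomorphism classes of $\cM_{\G_m}$ both on rigid spaces and on $\Perf_K$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{l:seesaw}, the map $Z_1\to Z_0\times Z_0$ factors through a Zariski closed equivalence relation $\cR$, over which it has local sections. On either site, the sheaf in question is therefore $Z_0/\cR$. The projections $\pr_1,\pr_2\colon\cR\to Z_0$ inherit the infinitesimal lifting property from $Z_1$, so they are smooth.

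We now construct slices. Let $Z$ be one of the pieces of $Z_0$. Let $u\colon Z\to\mathbb A^k$ be given by polynomials over $K$ in the coordinates, and let $c\in K^k$. Consider the map of smooth $Z_0$-spaces
\[(\pr_1,u\circ\pr_2)\colon\pr_2^{-1}(Z)\to Z_0\times\mathbb A^k.\]
It is \'etale at a geometric point $(z,z')$ if and only if the restriction of $u$ to the equivalence class of $z'$ is \'etale at $z'$. This condition depends only on $z'$. So the \'etale locus is $\pr_2^{-1}(Z_u)$ for a Zariski open $Z_u\subseteq Z$.

Let $U$ be the disjoint union of all the spaces $Z_u\cap u^{-1}(c)$, for varying $Z$, $k$, $u$ and $c$. By base change, the map
\begin{equation}\label{eq:slice}
\pr_1\colon\cR\times_{\pr_2,Z_0}U\to Z_0
\end{equation}
is \'etale. We claim that it is surjective. Both spaces are partially proper over $K$, so it suffices to lift a point $z\in Z(C,\O_C)$.

Choose a closed polydisc, with radius in $|K^\times|$, that contains $z$ and lies in the open polydisc. Rescale it to $\B^n$. The class of $z$ meets $\B^n_C$ in a non-empty smooth Zariski closed subspace. Let $Z'$ be a connected component of this subspace, of dimension $k$. Noether normalisation gives a finite surjection $u\colon Z'\to\B^k_C$. Its proof uses only projections and substitutions $T_i\mapsto T_i+T_j^{a_i}$ \cite[\S6.1.2]{BGR}. So $u$ is given by polynomials over $K$. In characteristic $0$, this map is \'etale over a dense Zariski open subset of $\B^k_C$. That subset contains a point $c\in\O_K^k$, since such points are Zariski dense. Any point of $Z'$ above $c$ lies in $U(C)$ and is equivalent to $z$. This proves the claim.

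It follows that $Z_0/\cR=U/\cR_U$ on either site, where $\cR_U\subseteq U\times U$ is the pullback of $\cR$. The relation $\cR_U$ is closed and \'etale, and both $U$ and $\cR_U$ are partially proper. By \cite[\S8.3]{Hub}, it corresponds to an \'etale equivalence relation of Berkovich spaces without boundary. By the theorem of Conrad--Temkin, $U/\cR_U$ is represented by a partially proper rigid space $\bP_\tau$.

The tensor product of line bundles makes $\bP_\tau$ a rigid group. It is smooth because $K$ has characteristic $0$ \cite[\S1]{Far}. Its Lie algebra is the space of deformations of the trivial line bundle over the dual numbers, which is $H^1$.
\end{proof}

The diamond $\bP_v^\dia$ is a $v$-sheaf, so it is also the $v$-sheafification $\uPic^\dia_{X,v}$. This proves Theorem~\ref{t:Pic}.1 and the first half of Theorem~\ref{t:Pic}.2.

We record two consequences. First, $H^1$ is finite-dimensional, so $H^1(B^\bullet_C)=H^1\otimes_KC$ by Lemma~\ref{l:Banach}. Second, cocycles $x_1,\dots,x_k\in B^1$ of norm $<|p|$ give a homomorphism
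\begin{equation}\label{eq:exp}
\exp\colon\B^k\to\bP_\tau,\qquad (T_j)\mapsto\exp\Big(\sum T_jx_j\Big).
\end{equation}
Its derivative sends the standard basis to the classes of the $x_j$.

\subsection{\'Etale line bundles among $v$-line bundles}
Let $\fn=p\mathfrak m\O^+\subseteq\O$ on the $v$-site, where $\mathfrak m\subseteq\O_K$ is the maximal ideal. This sheaf is acyclic on affinoid perfectoid spaces \cite[Proposition 8.8]{Sch3}, and $\exp\colon\fn\to1+\fn$ is an isomorphism. We call a $v$-cohomology class \emph{\'etale} if it vanishes on an \'etale cover. The next lemma adapts arguments of \cite[\S2]{He2}.

\begin{Lemma}\label{l:log}
Let $U$ be a rigid space over $C$.
\begin{enumerate}
\item Every $v$-line bundle on $U$ is \'etale-locally of the form $\exp(x)$ with $x\in H^1_v(-,\fn)$.
\item For $x\in H^1_v(U,\fn)$, the line bundle $\exp(x)$ is \'etale if and only if the image of $x$ in $H^1_v(U,\O)$ is \'etale.
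\end{enumerate}
\end{Lemma}
\begin{proof}
We may assume that $U$ is affinoid. By \cite[Lemma 15.3]{Sch3}, there is a cofiltered system of finite \'etale covers $U_i\to U$ with affinoid perfectoid limit $\wt U$, such that $\varinjlim\O(U_i)$ has dense image in $\O(\wt U)$.

A $v$-line bundle becomes trivial on a rational cover of $\wt U$, and this cover comes from some $U_i$. So we may assume that the bundle is given by a cocycle $g\in\O^\times(\wt U\times_U\wt U)$. Since $g=1$ on the diagonal, quasi-compactness shows that $g\in1+\fn$ on $\wt U\times_{U_i}\wt U$ for some $i$. This proves part 1.

For part 2, represent $x$ by a cocycle for $\wt U\to U$. Suppose first that $\exp(x)$ is trivial, say $\exp(x)=u_1/u_0$ with $u\in\O^\times(\wt U)$. By density, we can write $u=u'\exp(b)$ with $u'\in\O^\times(U_i)$ and $b\in\fn(\wt U)$. Then $x=b_1-b_0$ over $U_i$.

Conversely, suppose that $x$ vanishes in $H^1_v(U,\O)=H^1_v(U,\fn)[\frac1p]$. Then $\exp(x)$ is killed by some $p^n$. So it comes from a $\mu_{p^n}$-torsor, and such a torsor is finite \'etale.
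\end{proof}

Suppose now that $X$ is seminormal. By Kedlaya--Liu \cite[Theorem 8.2.3]{KL2}, the ring $\O(U^\dia)$ of an affinoid $U$ is the seminormalisation of $\O(U)$. Let $U\subseteq X$ be affinoid and let $Y$ be affinoid perfectoid. The ring $\O(U^\dia)$ is the kernel of the first \v Cech differential of an affinoid perfectoid cover. So Lemma~\ref{l:Banach}.4 gives
\[\O(U^\dia\times Y)=\O(U)\hotimes\O(Y).\]
It follows that each $X_C$ is seminormal, and that $\Bun_{\G_m,\an}(Y)\to\Bun_{\G_m,v}(Y)$ is fully faithful. Together with the Leray sequence, this gives inclusions
\[\bP_{\an}^\dia\subseteq\uPic^\dia_{X,\et}\subseteq\bP_v^\dia.\]
Diamondification is fully faithful on smooth rigid spaces. So the composite comes from a homomorphism $\bP_{\an}\to\bP_v$. By \eqref{eq:exp}, its derivative is the natural injection $H^1(X,\O)\to H^1_v(X,\O)$.

\begin{Lemma}\label{l:fibrewise}
Let $X$ be seminormal, let $Y$ be perfectoid and let $L\in\bP_v(Y)$. Suppose that for every point $y\colon\Spa(C,\O_C)\to Y$, the $v$-line bundle $L_y$ on $X_C$ is \'etale. Then $L\in\bP_{\an}(Y)$.
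\end{Lemma}
\begin{proof}
Since $X_C$ is seminormal, \'etale $v$-line bundles on $X_C$ are line bundles in the usual sense. So every $L_y$ lies in $\bP_{\an}(C)$.

Choose cocycles $x_1,\dots,x_k$ as in \eqref{eq:exp} whose classes form a basis of a complement of $H^1(X,\O)$ in $H^1_v(X,\O)$. The homomorphism $\bP_{\an}\times\B^k\to\bP_v$ is bijective on Lie algebras, so it is \'etale. Its image contains the image of $Y$; for points of higher rank we use that $\bP_{\an}$ and $\bP_v$ are partially proper. After an \'etale cover of $Y$, we can therefore write
\[L=L'\cdot\exp\Big(\sum t_jx_j\Big),\qquad L'\in\bP_{\an}(Y),\quad t_j\in\O^+(Y).\]
By Lemma~\ref{l:log}.2, each class $\sum t_j(y)x_j\in H^1_v(X,\O)\otimes C$ is \'etale. So it lies in $H^1_{\et}(X_C,\O)=H^1(X,\O)\otimes C$. This forces $t_j(y)=0$ for all $j$ and $y$. Hence $t_j=0$.
\end{proof}

The lemma shows that $\uPic^\dia_{X,\et}=\bP_{\an}^\dia$ for seminormal $X$. Applying this to $X^{\sn}$ completes the proof of Theorem~\ref{t:Pic}.2.

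\subsection{The Hodge--Tate sequence}
We use two known results.
\begin{itemize}
\item For smooth proper spaces, the sequence \eqref{eq:Heuer} is exact and functorial. On torsors under $1+\mathfrak m\O^+$, the map $\HTlog$ is the logarithm followed by the Hodge--Tate map $\HT$ \cite[Theorem 2.7 and \S5]{He1}.
\item For proper rigid spaces over $C$, there is a natural spectral sequence
\[H^i_{\eh}(-,\Omega^j)(-j)\Rightarrow H^{i+j}_{\et}(-,\Q_p)\otimes C.\]
It degenerates at $E_2$, and for smooth spaces it is the usual Hodge--Tate spectral sequence \cite[Theorem 1.1.3]{Guo}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:Pic}.3]
Pull back to $X_0$ and apply \eqref{eq:Heuer}. By functoriality for $X_1\rightrightarrows X_0$, this defines a homomorphism
\[\HTlog\colon\bP_v\to\cA\otimes\G_a.\]
It is compatible with refinements of $X_\bullet$, and hence natural. Its kernel is $\uPic^\dia_{X,\eh}$, which is therefore a smooth rigid group.

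In the same way we obtain a map $\HT\colon H^1_v(X,\O)\to\cA$. By \eqref{eq:exp}, it is the derivative of $\HTlog$. By Guo's theorem, the composite
\[H^1_{\et}(X_C,\Z_p)\otimes_{\Z_p} C\to H^1_v(X,\O)\otimes_K C\to\cA\otimes_K C\]
is surjective. So $\HT$ is surjective and $\HTlog$ is smooth. A linear section of $\HT$, followed by \eqref{eq:exp}, splits $\HTlog$ over a small ball.

For surjectivity we use characters, as in \cite[\S5]{He1}. Write a given element of $\cA\otimes C$ as the image of $\sum\chi_j\otimes c_j$, with $\Z_p$-torsors $\chi_j$ on $X_C$ and $c_j\in C$. Choose $u_j\in1+\mathfrak m_C$ with $\log u_j=c_j$. Push out $\chi_j$ along $\Z_p\to1+\mathfrak m\O^+$, $n\mapsto u_j^n$. The tensor product of the resulting line bundles is a preimage under $\HTlog$.

By partial properness, $\HTlog$ is thus surjective on $(C,C^+)$-points for all $C$ and $C^+$. A smooth morphism with this property has sections \'etale-locally. Indeed, locally it is \'etale over a relative ball, and the coordinates of a geometric point of the fibre can be approximated on an \'etale neighbourhood in the base.
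\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Pic}.4]
Let $X$ be Du Bois. Let $U$ be an affinoid that is \'etale over $X$ or over some $X_C$, and put $U_\bullet=U\times_XX_\bullet$. By flat base change, $R\Gamma(U_\bullet,\O)=\O(U)$. On the other hand, $U_\bullet\to U$ is a $v$-hypercover by smooth spaces. Let $\nu$ be the projection from the $v$-site to the \'etale site. Its Leray sequence on $U_\bullet$ shows that $\O(U^\dia)=\O(U)$, and that
\[H^1_v(U,\O)\to H^0(U_0,R^1\nu_*\O)\]
is injective. In particular, $X$ is seminormal.

By Lemma~\ref{l:fibrewise}, it suffices to show that a $v$-line bundle $L$ on $X_C$ is \'etale if its pullback to $X_{0,C}$ is. By Lemma~\ref{l:log}.1, we may assume that $L=\exp(x)$ on some $U$ as above. By Lemma~\ref{l:log}.2, the image of $x$ in $H^1_v(U_0,\O)$ is \'etale. So $x$ vanishes in $H^1_v(U,\O)$. Applying Lemma~\ref{l:log}.2 again, we see that $L$ is \'etale.
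\end{proof}

\appendix
\section{Lemmas on Banach spaces and idempotents}

\begin{Lemma}\label{l:Banach}
Let $V,V'$ be Banach spaces and let $R$ be a Banach algebra.
\begin{enumerate}
\item If $V$ is of countable type, then it is isomorphic to some $K^n$ or to the space $c_0$ of null sequences, and each closed subspace has a closed complement. Hence a complex of such spaces whose differentials have closed image is the direct sum of its cohomology and a contractible complex. The image is closed in every degree where the cohomology is finite-dimensional.
\item For $t<1$, every finite-dimensional subspace of $V$ has a basis $(v_k)$ such that $\|\sum v_k\otimes v'_k\|\ge t\max_k\|v_k\|\|v'_k\|$ for all $v'_k\in V'$. In particular, $\hotimes$ preserves isometric embeddings.
\item The map from $\cL(V,V')_R$ to the bounded $R$-linear maps $V_R\to V'_R$ is isometric.
\item The functor $V\mapsto V_R$ commutes with kernels.
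\end{enumerate}
\end{Lemma}
\begin{proof}
Parts 1 and 2 are standard consequences of the open mapping theorem and of the existence of $t$-orthogonal bases; see \cite[\S2.3, \S10.2]{PS}.

The map in part 3 is contractive. Conversely, let $T=\sum T_k\otimes r_k$, with the $r_k$ as in part 2. Then $\|Tv\|\ge t\max_k\|T_kv\|\|r_k\|$ for all $v\in V$. So the operator norm of $T$ is at least $t\max_k\|T_k\|\|r_k\|\ge t\|T\|$.

For part 4, every element of $V_R$ lies in $V\hotimes R'$ for a closed subspace $R'\subseteq R$ of countable type. By parts 1 and 2 we may replace $R$ by $c_0$. Then $V\hotimes c_0$ is the space of null sequences in $V$, and the claim is clear.
\end{proof}

\begin{Lemma}\label{l:idempotent}
Let $B_i\to B$ be a filtered system of contractive homomorphisms of Banach algebras. Assume that the images have dense union, and that $\lim_j\|b\|_{B_j}=\|b\|_B$ for $b\in B_i$. Then every finite projective $B$-module comes from some $B_i$. If it has constant rank, it comes from a module of the same constant rank.
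\end{Lemma}
\begin{proof}
Let $e$ be an idempotent matrix over $B$. We can find a matrix $e'$ over some $B_i$, with $\|e'\|\le\|e\|+1$, such that $\|e'-e\|_B$ and $\|e'^2-e'\|_{B_i}$ are arbitrarily small. The iteration $e'\mapsto3e'^2-2e'^3$ converges to an idempotent $e''$ over $B_i$ with $\|e''-e'\|\le\max(1,\|e'\|)\|e'^2-e'\|$. Over $B$, the element $1+(2e-1)(e''-e)$ is then a unit that conjugates $e''$ to $e$.

The locus where $e''$ has the wrong rank is cut out by an idempotent of $B_i$ that maps to $0$ in $B$. This idempotent has norm $<1$ in some $B_j$, so it vanishes there.
\end{proof}

\end{document}
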